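\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\roots}{\mathfrak{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Knr}{K^{nr}}
\newcommand{\ks}{k^{\mathrm{s}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}

\title[Hyperelliptic curves via double covers]{Models and Integral Differentials of Hyperelliptic Curves via Double Covers}
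\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C:y^2=f(x)$ be a hyperelliptic curve over a complete discretely valued field. Assuming that its cluster picture is almost rational, and that it is $y$-regular in residue characteristic $2$, Muselli determined its minimal regular model with normal crossings and a basis of its integral differentials. We give a short proof of both results in their full generality. The model comes from a double cover of a blow-up of the projective line, and the basis from Newton interpolation.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives an elementary proof of the main theorem of Muselli \cite{Mus1}. It relies only on textbook facts about arithmetic surfaces and Farey sequences.

\subsection{Overview}
Regular models and integral differentials supply the local terms in the Birch and Swinnerton-Dyer conjecture for a Jacobian. For a curve $y^2=f(x)$ one would like to read them off from the distances between the roots of $f$. The theorem of \cite{Mus1} does so for a class of curves that allows wild ramification and residue characteristic $2$:

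\smallskip
\emph{Suppose that, over the maximal unramified extension of its base field, $C$ has an almost rational cluster picture and is $y$-regular. Then its rational clusters give closed descriptions of
\begin{enumerate}[label=(\roman*)]
\item the minimal regular model of $C$ with normal crossings,
\item a basis of the lattice of integral differentials of $C$.
\end{enumerate}}
\smallskip

The proof in \cite{Mus1} takes one of the toric models of \cite{Dok} for each minimal cluster, writes down its charts, glues open parts of these models, and shows that the result is separated and proper. Our model is finite over a blow-up of $\PP^1$, so none of these steps is needed.

\subsection{Main results}
The definitions and theorems of this subsection are those of \cite{Mus1}.

Let $K$ be a complete field of characteristic $\neq2$ with normalised discrete valuation $v$, ring of integers $O_K$ and uniformiser $\pi$. Its residue field $k$, of characteristic $p\geq0$, need not be perfect. Let $\Knr\subset\bar K$ be the maximal unramified extension, $O$ its ring of integers, $\ks$ its residue field, and $G=\Gal(\Knr/K)=\Gal(\ks/k)$. Let
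\[C:y^2=f(x)=c_f\prod_{r\in\roots}(x-r)\]
be a hyperelliptic curve over $K$ of genus $g\geq1$, so that $|\roots|$ is $2g+1$ or $2g+2$. A \emph{disc} is a set $\cD(w,\rho)=\{z\in\bar K\mid v(z-w)\geq\rho\}$ with $\rho\in\Q$. It is \emph{rational} if it meets $\Knr$.

\begin{defn}\label{def:almost}
Let $K\subseteq F\subseteq\Knr$. The curve $C_F$ has an \emph{almost rational cluster picture} if, for all distinct $r,r'\in\roots$, the smallest disc $\cD_{r,r'}$ containing them satisfies one of:
\begin{enumerate}[label=(\alph*)]
\item $\cD_{r,r'}$ contains a point of $F$;
\item $p>0$ and $|\cD_{r,r'}\cap\roots|\leq|v(r-w)|_p$ for some $w\in F$.
\end{enumerate}
Here $|\cdot|_p$ is the $p$-adic absolute value of $\Q$.
\end{defn}

\begin{defn}
A \emph{rational cluster} is a non-empty intersection of $\roots$ with a rational disc. It is \emph{proper} if it has at least two elements, and $\Sigma$ denotes the set of proper rational clusters. A maximal rational cluster $\ft\subsetneq\s$ is a \emph{child} of $\s$; we write $\ft<\s$ and $\s=P(\ft)$. We call $\s\in\Sigma$ \emph{minimal} if no child is proper, and \emph{\"ubereven} if it is a union of children of even size. The smallest rational cluster containing two given clusters or roots is denoted by $\wedge$.

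The \emph{radius} of $\s\in\Sigma$ is $\rho_\s=\max_{w\in\Knr}\min_{r\in\s}v(r-w)$, and any $w_\s\in\Knr$ attaining the maximum is a \emph{centre} of $\s$. Let $K_\s\subseteq\Knr$ be the fixed field of the stabiliser of $\s$ in $G$, and set
\begin{center}
\begin{tabular}{|l@{ $=$ }l|}
\hline
$b_\s$ & denominator of $\rho_\s$\\
$\epsilon_\s$ & $v(c_f)+\sum_{r\in\roots}\rho_{r\wedge\s}$\\
$D_\s$ & $1$ if $b_\s\epsilon_\s$ is odd, $2$ otherwise\\
$m_\s$ & $(3-D_\s)b_\s$\\
$p_\s$ & $1$ if $|\s|$ is odd, $2$ otherwise\\
$s_\s$ & $\frac12(|\s|\rho_\s+p_\s\rho_\s-\epsilon_\s)$\\
$\gamma_\s$ & $2$ if $|\s|$ is even and $\epsilon_\s-|\s|\rho_\s$ is odd, $1$ otherwise\\
$p^0_\s$ & $1$ if $\s$ is minimal and $\s\cap K_\s\neq\varnothing$, $2$ otherwise\\
$s^0_\s$ & $\rho_\s-\epsilon_\s/2$\\
$\gamma^0_\s$ & $2$ if $p^0_\s=2$ and $\epsilon_\s$ is odd, $1$ otherwise\\
\hline
\end{tabular}
\end{center}
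The curve $C_{\Knr}$ is \emph{$y$-regular} if $p\neq2$ or if $D_\s=1$ for all $\s\in\Sigma$.
\end{defn}

\begin{defn}\label{def:genus}
Let $c_\s\in\{0,\dots,b_\s-1\}$ satisfy $c_\s\rho_\s-1/b_\s\in\Z$. Let $\tilde\s$ be the set of $\ft<\s$ with $|\ft|/b_\s-c_\s\epsilon_\s\notin2\Z$, where $\varnothing$ counts as a child when $\s$ is minimal and $p^0_\s=2$. Put $g(\s)=0$ if $D_\s=1$. If $D_\s=2$, define $g(\s)$ by
\[\frac{|\s|-\sum_{\ft<\s}|\ft|}{b_\s}+|\tilde\s|\in\{2g(\s)+1,\,2g(\s)+2\}.\]
\end{defn}

\begin{nt}
A \emph{Farey sequence} is a sequence $\frac{n_0}{d_0}>\dots>\frac{n_{l+1}}{d_{l+1}}$ with $n_i,d_i\in\Z$, $d_i>0$ and $n_id_{i+1}-n_{i+1}d_i=1$. Given a positive integer $\alpha$ and rationals $a>b$, take the shortest Farey sequence from $\alpha a$ to $\alpha b$. Then $\PP^1(\alpha,a,b)$ denotes a chain of $l$ projective lines of multiplicities $\alpha d_1,\dots,\alpha d_l$. A chain of length $0$ between two curves is a point where they cross. We put $\PP^1(\alpha,a)=\PP^1(\alpha,a,\lfloor\alpha a-1\rfloor/\alpha)$.
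\end{nt}

\emph{Throughout the paper we assume that $C_{\Knr}$ has an almost rational cluster picture and is $y$-regular.}

\begin{thm}[Regular SNC model]\label{thm:snc}
The construction of \S\ref{sec:construction} gives a regular model of $C$ over $O$ with strict normal crossings, whose special fibre consists of the following curves.
\begin{enumerate}[label=(\arabic*)]
\item For each $\s\in\Sigma$, a smooth curve $\Gamma_\s$ of multiplicity $m_\s$. It is a disjoint union of two projective lines if $\s$ is \"ubereven and $\epsilon_\s$ is even. Otherwise it is geometrically irreducible of genus $g(\s)$.
\item For each $\s\in\Sigma$ with $D_\s=1$, open-ended projective lines of multiplicity $b_\s$ attached to $\Gamma_\s$. Their number is $(|\s|-\sum_{\ft\in\Sigma,\,\ft<\s}|\ft|+p^0_\s-2)/b_\s$.
\item For each non-maximal $\s\in\Sigma$, exactly $p_\s/\gamma_\s$ chains $\PP^1(\gamma_\s,s_\s,s_\s-p_\s\frac{\rho_\s-\rho_{P(\s)}}2)$ from $\Gamma_\s$ to $\Gamma_{P(\s)}$.
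\item For each minimal $\s\in\Sigma$, exactly $p^0_\s/\gamma^0_\s$ open-ended chains $\PP^1(\gamma^0_\s,-s^0_\s)$ from $\Gamma_\s$.
\item For the maximal $\s\in\Sigma$, exactly $p_\s/\gamma_\s$ open-ended chains $\PP^1(\gamma_\s,s_\s)$ from $\Gamma_\s$.
\end{enumerate}
The chains attached to a reducible $\Gamma_\s$ come in pairs, with one chain on each component.
\end{thm}

Theorem \ref{thm:equations} adds equations for the components and the action of $G$.

\begin{defn}\label{def:contractible}
A cluster $\s\in\Sigma$ is \emph{removable} if it has a child of size $2g+1$, in which case $\s=\roots$. It is \emph{contractible} in each of the following cases:
\begin{enumerate}[label=(\arabic*)]
\item $|\s|=2$, $\rho_\s\notin\Z$, $\epsilon_\s$ is odd, and $\rho_\s-\rho_{P(\s)}\geq\frac12$;
\item $|\s|=2g+2$, $\rho_\s\notin\Z$, $v(c_f)$ is odd, $\s$ has a child $\ft$ of size $2g$, and $\rho_\ft-\rho_\s\geq\frac12$;
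\item $|\s|=2g+2$, $v(c_f)$ is odd, $\s$ is the union of two proper children $\ft_1,\ft_2$ of odd size, and $\rho_{\ft_i}-\rho_\s\geq1$ for $i=1,2$.
\end{enumerate}
\end{defn}

\begin{thm}[Minimal regular NC model]\label{thm:min}
Theorems \ref{thm:snc} and \ref{thm:equations} still describe a regular model $\cC/O$ with strict normal crossings when the removable cluster, if any, is deleted from $\Sigma$. Blowing down in $\cC$ the curves $\Gamma_\s$ with $\s$ contractible gives the minimal regular model with (not necessarily strict) normal crossings.
\end{thm}

\begin{thm}[Integral differentials]\label{thm:diff}
For $i=0,\dots,g-1$ in turn, put
\[e_i=\max_{\ft\in\Sigma}\Big\{\frac{\epsilon_\ft}2-\rho_\ft-\sum_{j<i}\rho_{\s_j\wedge\ft}\Big\}\]
and let $\s_i\in\Sigma$ attain the maximum. Let $F/K$ be a finite unramified extension containing a centre $w_{\s_i}$ of each $\s_i$, and let $\beta\in O_F$ have trace in $O_K^\times$. Then
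\[\mu_i=\pi^{\lfloor e_i\rfloor}\,\Tr_{F/K}\Big(\beta\prod_{j<i}(x-w_{\s_j})\Big)\frac{dx}{2y},\qquad i=0,\dots,g-1,\]
is an $O_K$-basis of the global sections of the relative dualising sheaf of any regular model of $C$ over $O_K$.
\end{thm}

If the centres lie in $K$, one takes $F=K$ and $\beta=1$. By Lemma \ref{lem:basefield}, the theorem contains \cite[Theorems 6.3 and 6.4]{Mus1}. The rule imposed there for breaking ties between clusters turns out to be unnecessary.

\subsection{Example}
Let $p$ be any prime and let $C/\Q_p$ be the genus $2$ curve
\[y^2=p(x^3-p^4)((x-1)^3-p^4).\]
Then $\Sigma=\{\ft_1,\ft_2,\roots\}$, where $\ft_1,\ft_2$ have centres $0,1$. We find $\rho_{\ft_i}=\frac43$, $\epsilon_{\ft_i}=5$, $\rho_\roots=0$ and $\epsilon_\roots=1$, and our assumptions hold for every $p$. Each $\Gamma_{\ft_i}$ is a line of multiplicity $6$, carrying open-ended lines of multiplicities $3$ and $2$. The sequence $\frac16>0>-\frac12$ shows that a line of multiplicity $1$ joins it to $\Gamma_\roots$, which has multiplicity $2$. As $\roots$ is contractible, the two lines of multiplicity $1$ cross in the minimal model with normal crossings. Finally $e_0=e_1=\frac76$, so $p\frac{dx}{2y}$ and $px\frac{dx}{2y}$ form a basis of integral differentials.

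\subsection{Related works of other authors}
Cluster pictures were introduced in \cite{D2M2}, which describes the model in the semistable case for odd $p$; the tame case is in \cite{FN}. For $p\neq2$, Muselli \cite{Mus2} later treated all hyperelliptic curves, and Obus and Srinivasan \cite{OS} treated cyclic covers of $\PP^1$ of degree prime to $p$ over a perfect residue field. Both works rest on Mac\,Lane valuations. They reach curves that we do not consider, but exclude double covers in residue characteristic $2$.

Resolving a double cover by separating the odd components of its branch divisor is a classical method. For arithmetic surfaces with $p\neq2$ it is used by Liu and Lorenzini \cite{LL} and by Srinivasan \cite{Sri}, and these are the closest precedents for \S\ref{sec:construction}. Farey sequences describe chains in \cite{Dok} and models of $\PP^1$ in \cite{OW}. What we add is that almost rationality lets one write down all the blow-ups at once, that $y$-regularity makes the method work for $p=2$, and that minimality then reduces to counting intersection points.

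The greedy choice of differentials goes back to Kausz \cite{Kau} and Kunzweiler \cite{Kun} in the semistable case. Kunzweiler and Wewers \cite{KW} compute integral differentials of superelliptic curves algorithmically from a model of $\PP^1$. In \S\ref{sec:diff} we use the weight of Musta\c t\u a and Nicaise \cite{MN}, whose Laplacian was computed by Baker and Nicaise \cite{BN}. Its connection with the basis of \cite{Mus1} was pointed out in \cite{KMW}. The interpolation argument is adapted from Bhargava's $P$-orderings \cite{Bha}. We borrow these ideas, but no result of the papers named here is used in the proofs.

\subsection{Strategy and outline of the paper}
In \S\ref{sec:clusters} we show that almost rationality makes a polynomial $\bar f_\s$ separable for every cluster $\s$. In \S\ref{sec:description} we state the refined description of the special fibre. In \S\ref{sec:construction} we blow up $\PP^1$ along the tree of clusters, take the double cover, and blow down. In \S\ref{sec:diff} we show that integrality of a differential can be tested on the curves $\Gamma_\s$, and deduce Theorem \ref{thm:diff}. Appendix \ref{app} recalls how chains of lines are shortened.

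\subsection{Notation}\label{sec:notation}
Models are proper and flat. A \emph{line} is a curve isomorphic to $\PP^1_{\ks}$. We fix compatible powers $\pi^q\in\bar K$ for $q\in\Q$, and write $\bar z$ for the residue of an integral $z\in\bar K$.

We use the following facts from \cite[\S6.4 and Chapter 9]{Liu}. On a regular model, a component $E$ of the special fibre has intersection number $0$ with the whole fibre. If $E$ is a line, then $\deg(\omega|_E)+E^2=-2$, where $\omega$ is the relative dualising sheaf. A line with $E^2=-1$ can be blown down to a regular point. A morphism of regular models is a sequence of blow-ups of closed points, and it factors through the blow-up of any point over which it is not an isomorphism. In positive genus there is a minimal regular model. The sheaf $\omega$ of a hypersurface is given by the Poincar\'e residue. The module $H^0(\omega)$ commutes with flat base change and does not depend on the regular model.

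\section{Rational clusters}\label{sec:clusters}
For $\s\in\Sigma$, the disc $\cD_\s=\cD(w_\s,\rho_\s)$ is the smallest rational disc containing $\s$. It cuts out $\s$, and its points in $\Knr$ are the centres of $\s$. As two discs are nested or disjoint, for $r\in\roots\setminus\s$ and $\ft\in\Sigma$ we have
\begin{equation}\label{eq:dist}
v(r-w_\s)=\rho_{r\wedge\s},\qquad v(w_\s-w_\ft)\geq\rho_{\s\wedge\ft}\ \text{ with equality if }\s\cap\ft=\varnothing.
\end{equation}
As $\Knr$ has value group $\Z$, for $r\in\roots$ and $w,w'\in\Knr$ we also have
\begin{equation}\label{eq:best}
v(r-w)\notin\Z\ \Longrightarrow\ v(r-w)\geq v(r-w').
\end{equation}

\begin{lem}\label{lem:basefield}
Let $K\subseteq F\subseteq\Knr$. If $C_F$ has an almost rational cluster picture, then so does $C_{\Knr}$, and every $\s\in\Sigma$ has a centre in $F$. Hence $\Sigma$, $\rho_\s$, $\epsilon_\s$ and $y$-regularity are unchanged if they are defined with $F$ in place of $\Knr$.
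\end{lem}
\begin{proof}
The first claim is clear. Apply Definition \ref{def:almost} to distinct $r,r'\in\s$. In case (a) the disc $\cD_{r,r'}\subseteq\cD_\s$ meets $F$. In case (b) we have $v(r-w)\notin\Z$, so $v(r-w)\geq v(r-w_\s)\geq\rho_\s$ by \eqref{eq:best}, and $w\in\cD_\s$.
\end{proof}

\begin{lem}\label{lem:centres}
The centres can be chosen so that $\sigma(w_\s)=w_{\sigma(\s)}$ for all $\sigma\in G$, and $w_\s\in\s$ when $p^0_\s=1$. For minimal $\s$, the set
\[\s^0=\{r\in\roots\mid v(r-w_\s)>\rho_\s\}\]
is then $\{w_\s\}$ if $p^0_\s=1$, and is empty otherwise.
\end{lem}
\begin{proof}
It suffices to find a centre in $K_\s$ for one $\s$ in each orbit. If $p^0_\s=1$, take a root in $\s\cap K_\s$. Otherwise take a centre $w$ in a finite unramified Galois extension of $K_\s$, and an integral element $\beta$ of that extension with trace $1$. The conjugates of $w$ lie in $\cD_\s$, and therefore so does $\Tr(\beta w)=w+\sum_\sigma\sigma(\beta)(\sigma(w)-w)$.

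If $\s^0$ is non-empty, it is a rational cluster strictly inside $\s$, hence a single root. That root is fixed by every automorphism over $K_\s$, so $p^0_\s=1$ and the root is $w_\s$.
\end{proof}

Fix such centres. Let $\hat\s$ be the set of proper children of $\s$ if there are any, and $\hat\s=\{\s^0\}$ if $\s$ is minimal. Let $\Sigma^+$ be $\Sigma$ together with the $\s^0$, regarded as distinct for distinct $\s$ even when empty. Put $P(\s^0)=\s$ and $w_{\s^0}=w_\s$. For $\ft\in\Sigma^+$ define
\[u_\ft=c_f\prod_{r\in\roots\setminus\ft}(w_\ft-r)\in\Knr,\qquad\nu_\ft=v(u_\ft)\in\Z,\qquad\kappa_\ft=\overline{u_\ft/\pi^{\nu_\ft}}.\]
For $\ft\in\hat\s$, let $\xi_\ft$ be the residue of $(w_\ft-w_\s)/\pi^{\rho_\s}$.

Every $\ft\in\hat\s$ equals $\{r\in\roots\mid v(r-w_\ft)>\rho_\s\}$: when $\ft$ is proper, this set is a rational cluster containing $\ft$ and strictly inside $\s$. So the $\xi_\ft$ are distinct. If $b_\s>1$, the integer $v(w_\ft-w_\s)$ exceeds $\rho_\s$, so $\xi_\ft=0$ and $|\hat\s|=1$. By \eqref{eq:dist}, $\epsilon_\s=v(c_f)+\sum_r\min\{\rho_\s,v(r-w)\}$ for any centre $w$ of $\s$. Therefore
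\begin{equation}\label{eq:eps}
\epsilon_\s=\nu_\s+|\s|\rho_\s=\nu_\ft+|\ft|\rho_\s\qquad(\ft\in\hat\s).
\end{equation}

Almost rationality enters the construction only through the next lemma.

\begin{lem}\label{lem:separable}
Let $\s\in\Sigma$ and $\s^*=\s\setminus\bigcup_{\ft\in\hat\s}\ft$. There is a polynomial $\bar f_\s\in\ks[X]$ with
\[\bar f_\s(Z^{b_\s})=\kappa_\s\prod_{r\in\s^*}(Z-z_r),\qquad z_r=\overline{(r-w_\s)/\pi^{\rho_\s}}.\]
It is separable, and $\bar f_\s(\xi_\ft)\neq0$ for all $\ft\in\hat\s$.
\end{lem}
\begin{proof}
Write $b=b_\s$ and $\rho=\rho_\s$. By the description of $\ft\in\hat\s$ above, $z_r\neq\xi_\ft$ for $r\in\s^*$. In particular $z_r\neq0$ if $b>1$. The polynomial $\prod_{r\in\s^*}(x-r)$ is defined over $\Knr$. So the displayed product has coefficients in $\ks$, and $Z^i$ occurs in it only if $(|\s^*|-i)\rho\in\Z$. When $b>1$ the constant term occurs, so all exponents are divisible by $b$. It remains to prove separability.

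Let $q$ be the largest power of $p$ dividing $b$, with $q=1$ if $p=0$. For $r\in\s^*$, the multiplicity of $z_r^b$ as a root of $\bar f_\s$ is $|U\cap\roots|/q$, where $U=\{z\mid v(z-r)>\rho\}$. We must show $|U\cap\roots|\leq q$, and may assume $|U\cap\roots|\geq2$. Then $U\cap\Knr=\varnothing$, since otherwise $r$ would lie in a proper child of $\s$. Choose $r'\in U\cap\roots$ farthest from $r$, so that $U\cap\roots\subseteq\cD_{r,r'}\subseteq U$. Definition \ref{def:almost} gives $w\in\Knr$ with $2\leq|U\cap\roots|\leq|v(r-w)|_p$. Now $v(r-w)\geq\rho$ by \eqref{eq:best}, and $w\notin U$. Hence $v(r-w)=\rho$ and $|U\cap\roots|\leq|\rho|_p\leq q$.
\end{proof}

\section{Description of a regular model}\label{sec:description}
For any $\ft\in\Sigma^+$, let $p_\ft$ be $1$ or $2$ according as $|\ft|$ is odd or even. Let $\gamma_\ft=2$ if $|\ft|$ is even and $\nu_\ft$ is odd, and $\gamma_\ft=1$ otherwise. By \eqref{eq:eps} this extends the earlier notation, with $p_{\s^0}=p^0_\s$ and $\gamma_{\s^0}=\gamma^0_\s$. For $\ft\in\hat\s$ put $j_\ft=|\ft|/b_\s-c_\s\epsilon_\s$, an integer by \eqref{eq:eps}. Define
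\[\bar g_\ft(Y)=Y^{p_\ft/\gamma_\ft}-\kappa_\ft,\qquad\bar g^0_\s=\bar g_{\s^0},\qquad\tilde f_\s(X)=\bar f_\s(X)\prod_{\ft\in\hat\s,\ j_\ft\text{ odd}}(X-\xi_\ft).\]

\begin{thm}[Equations and Galois action]\label{thm:equations}
The model of Theorem \ref{thm:snc} has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma_\s$ is irreducible, it is birational to $Y^{D_\s}=\tilde f_\s(X)$. Otherwise its components $\Gamma^r_\s$ are indexed by the roots $r$ of $\bar g_\s$.
\item The lines in (2) are indexed by the roots of $\bar f_\s$, the chains in (3) and (5) by those of $\bar g_\s$, and the chains in (4) by those of $\bar g^0_\s$.
\item If $\Gamma_\s$ is reducible, the chain of $\s$ with index $r$ starts on $\Gamma^r_\s$. For $\ft<\s$, the chain of $\ft$ that ends on $\Gamma^r_\s$ has index $r\prod_{\ft'<\s,\,\ft'\neq\ft}(\xi_\ft-\xi_{\ft'})^{|\ft'|/2}$.
\item An element $\sigma\in G$ maps $\Gamma_\s$ to $\Gamma_{\sigma(\s)}$. It maps the component or chain of $\s$ with index $r$ to that of $\sigma(\s)$ with index $\sigma(r)$.
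\end{enumerate}
\end{thm}

By (iii), the roots of the $\bar g_\s$ can be named $r_{\s,\pm}$, starting from the maximal cluster, so that chains join components of the same sign. This is the form used in \cite{Mus1}.

\section{Construction of the model}\label{sec:construction}

\subsection{Blow-ups}
To $\ft\in\Sigma^+$ attach the \emph{edge}
\[\{\cD(w_\ft,\rho)\mid\rho_{P(\ft)}\leq\rho\leq\rho_\ft\}.\]
Two kinds of endpoint still need a definition. Let $\rho_{P(\roots)}$ be the largest integer $<\rho_\roots$ congruent to $\nu_\roots$ modulo $2$, and let $\rho_{\s^0}$ be the smallest integer $>\rho_\s$ congruent to $\nu_{\s^0}$ modulo $2$. The edges form a tree $T$, ordered by inclusion, which branches only at discs of integral radius. We call the discs $\cD_\s$ \emph{principal}, and the extreme discs just defined the \emph{ends} of $T$.

For $\cD=\cD(w,a/b)$, with $w\in\Knr$ and $a/b$ in lowest terms, put
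\[X_\cD=(x-w)^b/\pi^a,\qquad v_\cD\Big(\sum_ih_i(x-w)^i\Big)=\min_i\{v(h_i)+ia/b\}.\]
The Gauss valuation $v_\cD$ is the only extension of $v$ to $\Knr(x)$ for which $X_\cD$ is a unit with transcendental residue. Indeed, for such an extension the terms of least valuation in the sum cannot cancel.

\begin{lem}\label{lem:base}
Let $T_N$ be the set of discs in $T$ whose radius has denominator at most $N$. There is a regular model $\cY_N/O$ of $\PP^1$ with strict normal crossings, whose components $L_\cD$ are indexed by $\cD\in T_N$, such that:
\begin{enumerate}[label=(\roman*)]
\item if $\cD$ has radius $a/b$, then $\ord_{L_\cD}=bv_\cD$, and $L_\cD$ is a line with coordinate $X_\cD$;
\item two components meet if and only if their discs are adjacent in $T_N$. If $\cD\supset\cD'$ are adjacent and written with the same $w$, the components meet in one point, where $X_\cD$ and $1/X_{\cD'}$ are local equations of $L_{\cD'}$ and $L_\cD$.
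\end{enumerate}
\end{lem}
\begin{proof}
Start from $\PP^1_O$ with coordinate $X_\cD$, where $\cD$ is the largest disc of $T$. For $n\in\Z$, blowing up the point $(x-w)/\pi^n=0$ of $L_{\cD(w,n)}$ creates $L_{\cD(w,n+1)}$. Doing this for all discs of $T_1$ gives $\cY_1$.

Adjacent radii $a/b<a'/b'$ in $T_N$ satisfy $a'b-ab'=1$, and $T_{N+1}$ is obtained by inserting some of the mediants $(a+a')/(b+b')$ \cite[Chapter III]{HW}. Let $\cD''$ be such a disc, lying between $\cD$ and $\cD'$, and blow up $L_\cD\cap L_{\cD'}$. The exceptional line has coordinate $X_\cD X_{\cD'}=X_{\cD''}$, so it corresponds to $v_{\cD''}$. The parameters at the two new crossings are $(X_\cD,1/X_{\cD''})$ and $(X_{\cD''},1/X_{\cD'})$.
\end{proof}

Fix $N$ so large that $T_N$ contains all principal discs and an interior disc of every edge. Write $L_\s,X_\s,v_\s$ for the objects attached to $\cD_\s$ and its centre $w_\s$. The crossings on $L_\s$ are at $X_\s=\infty$, on the edge of $\s$, and at $X_\s=\xi_\ft$, on the edge of $\ft\in\hat\s$.

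\subsection{Branch locus}
Extend $v_\cD$ to $\bar K(x)$ by the same formula, and write $h\sim h'$ if $v_\cD(h-h')>v_\cD(h)$. For $\cD=\cD(w,\rho)$ we have $x-r\sim x-w$ if $v(r-w)>\rho$, and $x-r\sim w-r$ if $v(r-w)<\rho$. Hence, for $\cD=\cD(w_\ft,\rho)$ on the edge of $\ft$,
\begin{equation}\label{eq:edge}
v_\cD(f)=\nu_\ft+|\ft|\rho,\qquad\text{and}\qquad f\sim u_\ft(x-w_\ft)^{|\ft|}\ \text{ if $\cD$ is not principal.}
\end{equation}

Now let $\s\in\Sigma$. Write $\rho_\s=a/b$ and $c=c_\s$, and define $d\in\Z$ by $ac+bd=1$. The function $\Pi=(x-w_\s)^c\pi^d$ has order $1$ along $L_\s$, and
\begin{equation}\label{eq:monomial}
x-w_\s=\Pi^aX_\s^d,\qquad\pi=\Pi^bX_\s^{-c}.
\end{equation}
Away from the crossings, $\Pi$ is a local equation of $L_\s$. Indeed, either $b=1$ and $\Pi=\pi$, or $L_\s$ has multiplicity $b>1$ and so misses the sections $x=w_\s$ and $x=\infty$. Multiplying the factors of $f$ gives
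\begin{equation}\label{eq:principal}
(f/\Pi^{b\epsilon_\s})|_{L_\s}=\bar f_\s(X_\s)\prod_{\ft\in\hat\s}(X_\s-\xi_\ft)^{j_\ft}.
\end{equation}
This is immediate for $b=1$, where $j_\ft=|\ft|$. For $b>1$ and $\hat\s=\{\ft\}$, the quotient of $f$ by $\pi^{\nu_\ft}(x-w_\s)^{|\ft|}$ restricts to $\bar f_\s(X_\s)$, and this monomial equals $\Pi^{b\epsilon_\s}X_\s^{j_\ft}$ by \eqref{eq:eps} and \eqref{eq:monomial}.

\begin{lem}\label{lem:horizontal}
Let $H\subset\cY_N$ be the horizontal divisor of zeros of $f$. It meets each $L_\s$ at the roots of $\bar f_\s$, and it meets the end of the edge of $\s^0$ once if $\s^0\neq\varnothing$. These intersections are transversal, and $H$ meets the special fibre nowhere else.
\end{lem}
\begin{proof}
The points on $L_\s$ are transversal intersections by \eqref{eq:principal} and Lemma \ref{lem:separable}. The section $x=w_\s$ passes through the end of the edge of $\s^0$ by construction. Counted with the multiplicities of the components, these points contribute $\sum_\s|\s^*|+\sum_\s|\s^0|=\deg f$. This is the whole intersection number of $H$ with the special fibre.
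\end{proof}

Call a prime divisor \emph{odd} or \emph{even} according to the order of $f$ along it. Thus $L_\s$ is odd exactly when $D_\s=1$. Let $\cY$ be the blow-up of $\cY_N$ at all points where two odd divisors cross. The exceptional lines are even. Hence the sum $B$ of the odd divisors on $\cY$ is regular, and it meets the even components of the special fibre transversally.

The points blown up are of two kinds. A crossing of two vertical components inserts a mediant in an edge, and (i), (ii) of Lemma \ref{lem:base} persist. A root of $\bar f_\s$ on an odd $L_\s$ gives a line of multiplicity $b_\s$, which we call a \emph{tail}. There are no others. Indeed, the end of the edge of $\ft$ meets a horizontal odd divisor ($x=w_\ft$ or $x=\infty$) exactly when $|\ft|$ is odd, and then it is even by the choice of its radius.

Call the edge of $\ft$ \emph{split} if $|\ft|$ and $\nu_\ft$ are both even, that is, if $p_\ft/\gamma_\ft=2$.

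\begin{lem}\label{lem:parity}
On a split edge all components of $\cY$ are even. On any other edge they are alternately odd and even. Every tail, and every even non-principal component of a non-split edge, meets $B$ in exactly two points, both rational over $\ks$.
\end{lem}
\begin{proof}
By \eqref{eq:edge}, the order of $f$ at radius $a/b$ is $b\nu_\ft+a|\ft|$. The vectors $(a,b)$ of two adjacent components form a basis of $\Z^2$, so both components are even only if the edge is split. They are never both odd. Thus on a non-split edge an even interior component meets $B$ in its two neighbours. An even end of such an edge has $|\ft|$ odd, so it meets $B$ in its neighbour and in a section. A tail meets $B$ in $L_\s$ and in the strict transform of $H$.
\end{proof}

\subsection{Regularity}
Locally on $\cY$ write $f=h^2\varphi$, where $\varphi$ is an equation of $B$, and put $Y=y/h$. The equations $Y^2=\varphi$ define a finite flat double cover $\cX\to\cY$, with the same function field as $C_{\Knr}$.

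\begin{prop}\label{prop:regular}
The scheme $\cX$ is a regular model of $C$ over $O$ with strict normal crossings. Over an odd component lies a line of twice its multiplicity. Over an even component $L$ lies the smooth curve $Y^2=\varphi|_L$, with the multiplicity of $L$.
\end{prop}
\begin{proof}
If $L$ is odd, then $\varphi$ is an equation of $L$ near $L$. So $Y=0$ cuts out a copy of $L$, and the pull-back of $L$ is twice this copy.

If $L$ is even, its pull-back is the curve $Y^2=\varphi|_L$, and $\varphi|_L$ has simple zeros. This curve is smooth if $p\neq2$. Suppose $p=2$. By $y$-regularity every $L_\s$ is odd, so no edge is split, and $L$ meets $B$ in exactly two points by Lemma \ref{lem:parity}. Choose a coordinate $Z$ on $L$ that puts them at $0$ and $\infty$. Over the two standard affine charts the curve is then $Y^2=\kappa Z$ and $Y^2=\kappa Z^{-1}$, with $\kappa\in(\ks)^\times$. So it is smooth in this case too.

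Every component of the special fibre is therefore a regular Cartier divisor. Hence $\cX$ is regular, and its generic fibre is $C_{\Knr}$. Consider a crossing of two components of $\cY$, with equations $t,t'$. If both are even, then $p\neq2$ and the cover is \'etale there. If the first is odd, then $Y,t'$ are regular parameters at the point above. So the crossings are normal.
\end{proof}

\subsection{Components}\label{sec:components}
Let $\Gamma_\s$ be the reduced preimage of $L_\s$. It has multiplicity $m_\s$. If $D_\s=1$, it is a line. The tails attached to it then lift to lines of multiplicity $b_\s$, since they carry two branch points, and they are indexed by the roots of $\bar f_\s$.

If $D_\s=2$, then $p\neq2$ and, by \eqref{eq:principal}, $\Gamma_\s$ is the smooth curve birational to $Y^2=\tilde f_\s(X)$. The polynomial $\tilde f_\s$ is separable. It is constant exactly when $\s$ is the union of the $\ft\in\hat\s$ and all $j_\ft$ are even. The first condition forces $|\hat\s|\geq2$, hence $b_\s=1$ and $j_\ft=|\ft|$. So $\Gamma_\s$ is reducible exactly when $\s$ is \"ubereven and $\epsilon_\s$ is even.

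Otherwise $\Gamma_\s$ has genus $g(\s)$, because $\deg\tilde f_\s$ is the number displayed in Definition \ref{def:genus}. Indeed, if $b_\s>1$, the only child counted there is the element of $\hat\s$. If $b_\s=1$, both numbers count the proper children of odd size together with the roots of $\s$ that lie in no proper child.

\begin{lem}\label{lem:edges}
Let $\ft\in\Sigma^+$, and define the \emph{slope} at radius $\rho$ on its edge by
\[\lambda(\rho)=\gamma_\ft(p_\ft\rho-\nu_\ft)/2.\]
\begin{enumerate}[label=(\roman*)]
\item Over the non-principal components of the edge lie $p_\ft/\gamma_\ft$ disjoint chains of lines, indexed by the roots of $\bar g_\ft$.
\item Every component of $\cX$ over radius $\rho$, principal or not, has multiplicity $\gamma_\ft$ times the denominator of $\lambda(\rho)$.
\item The slopes of the successive components form a Farey sequence. The slope at an end of $T$ is an integer.
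\end{enumerate}
\end{lem}
\begin{proof}
(i) For a non-split edge this follows from Lemma \ref{lem:parity} and Proposition \ref{prop:regular}. For a split edge put
\[\theta_\ft=y\,\pi^{-\nu_\ft/2}(x-w_\ft)^{-|\ft|/2}.\]
By \eqref{eq:edge}, $\theta_\ft^2$ has order $0$ along all components of the edge, and restricts to $\kappa_\ft$ on the non-principal ones. It is a unit at their crossings, since neither $H$ nor a section passes through a crossing. So there are two chains, and $\theta_\ft$ is a constant root of $\bar g_\ft$ on each.

(ii) Let $m$ be the multiplicity. By Proposition \ref{prop:regular}, the group $\frac1m\Z$ is generated by $1$, $\rho$ and $(\nu_\ft+|\ft|\rho)/2$. Equivalently, it is generated by $1$ and $(\rho-\nu_\ft)/2$ if $|\ft|$ is odd, and by $1$, $\nu_\ft/2$ and $\rho-\nu_\ft/2$ if $|\ft|$ is even. In both cases it equals $\gamma_\ft^{-1}(\Z+\lambda(\rho)\Z)$.

(iii) Take adjacent radii $\rho>\rho'$, with denominators $b,b'$ and multiplicities $m,m'$ in $\cX$. By (ii), the determinant of the two slopes is
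\[\frac{mm'}{\gamma_\ft^2}\big(\lambda(\rho)-\lambda(\rho')\big)=\frac{p_\ft}{\gamma_\ft}\cdot\frac{mm'}{2bb'}.\]
This equals $1$, because $mm'=bb'$ on a split edge and $mm'=2bb'$ on any other. The radius of an end is an integer congruent to $\nu_\ft$ modulo $2$, which gives the last claim.
\end{proof}

By \eqref{eq:eps}, on the edge of $\s\in\Sigma$ the slope decreases from $\gamma_\s s_\s$ to $\gamma_\s(s_\s-p_\s(\rho_\s-\rho_{P(\s)})/2)$. On the edge of $\s^0$, minus the slope decreases from $-\gamma^0_\s s^0_\s$ to an integer. Lemma \ref{lem:chains} now blows the chains of $\cX$ down to those listed in Theorem \ref{thm:snc}.

Finally let $\Gamma_\s$ be reducible. Then all edges at $\s$ are split. By \eqref{eq:principal}, the two components are
\[\Gamma^r_\s:\quad y/\pi^{\epsilon_\s/2}=r\prod_{\ft<\s}(X_\s-\xi_\ft)^{|\ft|/2},\qquad r^2=\kappa_\s.\]
On $\Gamma_\s^r$ the function $\theta_\s$ has value $r$ at $X_\s=\infty$, and $\theta_\ft$ has value $r\prod_{\ft'\neq\ft}(\xi_\ft-\xi_{\ft'})^{|\ft'|/2}$ at $X_\s=\xi_\ft$. This proves Theorem \ref{thm:snc} and Theorem \ref{thm:equations}(i)--(iii).

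\subsection{Minimal regular NC model}
Suppose first that $\roots$ is removable, with child $\ft$ of size $2g+1$. Then $|\roots^*|=1$, so $b_\roots=1$ and $\deg\bar f_\roots=1$. Hence $\Gamma_\roots$ is a line. Also $\gamma_\roots s_\roots\in\Z$, so the chains in (5) are empty. Let $\lambda$ be the slope at $\rho_\roots$ on the edge of $\ft$. If $D_\roots=2$, then $\lambda\in\Z$ and there is no tail. If $D_\roots=1$, then $\lambda\in\frac12+\Z$ and there is one tail, of multiplicity $1$, to which we assign the slope $\lambda-\frac12$.

In both cases the chain of $\ft$, followed by $\Gamma_\roots$ and the tail if present, is an open-ended chain whose Farey sequence ends at an integer. Lemma \ref{lem:chains} blows it down to $\PP^1(\gamma_\ft,s_\ft)$. This gives the model $\cC$ of Theorem \ref{thm:min}.

For the rest of this subsection, delete the removable cluster from $\Sigma$. Every child of a cluster in $\Sigma$ then has size at most $2g$. Call the edges of the maximal cluster and of the $\s^0$ \emph{open}, and the other edges \emph{inner}. By Lemmas \ref{lem:edges}(ii) and \ref{lem:chains}, the chains of an open edge $\ft$ at $\s$ are empty exactly when $m_\s=\gamma_\ft$.

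For a component $E$, let $n(E)$ be the number of points where it meets other components. Call $E$ \emph{superfluous} if it is a line with $E^2=-1$ and $n(E)\leq2$. Recall that $E^2=-1$ means that the multiplicity of $E$ is the sum of those of its $n(E)$ neighbours.

\begin{lem}\label{lem:superfluous}
The superfluous components of $\cC$ are the $\Gamma_\s$ with $\s$ contractible. Each has multiplicity $2$ and meets the rest of the fibre in two points, on components of multiplicity $1$. Moreover, every line $E\subseteq\Gamma_\s$ of multiplicity $1$ has $n(E)\geq2$.
\end{lem}
\begin{proof}
Tails have self-intersection $-2$, and lines in the chains have self-intersection at most $-2$. A component of a reducible $\Gamma_\s$ has multiplicity $1$ and meets a chain for each of at least two children. So assume that $\Gamma_\s$ is a line, and put $n=n(\Gamma_\s)$.

Let $n'$ be the number of points of $\Gamma_\s$ over the crossings of $L_\s$ in $\cY$. If $D_\s=1$, then $n'=1+|\hat\s|+\deg\bar f_\s$. If $D_\s=2$, then $\Gamma_\s\to L_\s$ has two branch points, of which $2-\deg\bar f_\s$ are crossings, so $n'=2|\hat\s|+\deg\bar f_\s$. Since $|\hat\s|=1$ forces $\deg\bar f_\s\geq1$, we always have $n'\geq3$. Thus $n\leq2$ requires an empty open-ended chain, and hence $m_\s\leq2$. Three cases remain.

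For the two cases with $b_\s=1$, let $e$ be the number of inner edges at $\s$. Let $\delta$ be $\deg\bar f_\s$ plus the number of open edges $\ft$ at $\s$ with $|\ft|$ odd. Summing over the proper children, $\delta=2g+2-\sum|\ft|$ if $\s$ is maximal, and $\delta=|\s|-\sum|\ft|$ otherwise. Therefore
\begin{equation}\label{eq:count}
e=0\ \Longrightarrow\ \delta\geq4,\qquad e=1\ \Longrightarrow\ \delta\geq2.
\end{equation}

\emph{Case $b_\s=1$, $D_\s=2$.} Here $m_\s=1$, and an edge $\ft$ at $\s$ is split exactly when $|\ft|$ is even. Counting branch points, $\delta$ plus the number of non-split inner edges equals $2$. By \eqref{eq:count}, either $e\geq2$, or $e=1$ and the inner edge is split. So $n\geq2$, and $\Gamma_\s$ is not superfluous.

\emph{Case $b_\s=1$, $D_\s=1$.} Here $m_\s=2$, no edge $\ft$ at $\s$ is split, and $\gamma_\ft=2$ exactly when $|\ft|$ is even. Hence $n=\delta+e$. By \eqref{eq:count}, $n\leq2$ means $e=2$ and $\delta=0$. Equivalently, $\s$ has size $2g+2$ and is the union of two proper children. For such a cluster, $D_\s=1$ means that $v(c_f)$ is odd. The two neighbours can have multiplicity $1$ only if $\gamma_\ft=1$ for both children, that is, if their sizes are odd. This is Definition \ref{def:contractible}(3) without its inequalities.

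\emph{Case $b_\s=2$, $D_\s=2$.} Here $m_\s=2$ and $\hat\s=\{\ft\}$, and $|\s|,|\ft|$ are even by \eqref{eq:eps}. If $n\leq2$, one of the two edges is open with $\gamma=2$. Its crossing is a branch point, so $\deg\bar f_\s=1$, $|\s|=|\ft|+2$, and the other edge is split. If the edge with $\gamma=2$ is that of $\ft$, then $|\s|=2$ and $\epsilon_\s=\nu_\ft$ is odd. If it is that of $\s$, then $|\s|=2g+2$ and $v(c_f)=\nu_\s$ is odd. These are (1) and (2) of Definition \ref{def:contractible} without their inequalities. Conversely, by \eqref{eq:eps} those conditions give $b_\s=D_\s=2$, $\deg\bar f_\s=1$, one open edge with $\gamma=2$ and one split inner edge. So they make $\Gamma_\s$ a line with $n=2$.

In each of the three configurations, $\Gamma_\s$ has multiplicity $2$ and two neighbours, and it is superfluous exactly when both have multiplicity $1$. Each neighbour lies on an inner edge $\ft$ with $\gamma_\ft=1$, on which $\Gamma_\s$ has slope in $\frac12+\Z$. By Lemma \ref{lem:chains}(iii), the neighbour has multiplicity $1$ exactly when $p_\ft(\rho_\ft-\rho_{P(\ft)})/2\geq\frac12$. These are the inequalities of Definition \ref{def:contractible}.
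\end{proof}

By the lemma, the superfluous components are disjoint, and blowing them down gives a regular model $\cC'$ with normal crossings. The only components affected are their neighbours. Such a neighbour $E$ has multiplicity $1$, and lies in some $\Gamma_\s$ or in the chain of an inner edge. If $E$ is a line, then $n(E)\geq2$. Its image is then singular or still has $n\geq2$, so it is not superfluous. Thus $\cC'$ has no superfluous component.

The minimal model with normal crossings $\cC^{\min}$ arises from the minimal regular model by repeatedly blowing up the points where the fibre does not have normal crossings. Every regular model with normal crossings dominates it, by the facts in \S\ref{sec:notation}. If $\cC'\to\cC^{\min}$ were not an isomorphism, the exceptional curve of its last blow-up would be superfluous. Hence $\cC'=\cC^{\min}$.

\subsection{Galois action}
By Lemma \ref{lem:centres}, $G$ preserves $T$ and every $T_N$, and it fixes $f$. So it acts on $\cY$ and on $\cX$. The curves blown down are specified by numerical data that $G$ preserves, so the action descends to all our models. We have $\sigma(X_\s)=X_{\sigma(\s)}$ and $\sigma(\theta_\ft)=\theta_{\sigma(\ft)}$. Whenever there is more than one index, the indices are values of these functions. This gives Theorem \ref{thm:equations}(iv), and completes the proof of Theorem \ref{thm:min}.

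\section{Integral differentials}\label{sec:diff}
We return to the full set $\Sigma$ and to the model $\cX$. The regular differentials of $C_{\Knr}$ are the $\mu=h\frac{dx}{2y}$ with $h\in\Knr[x]$ of degree less than $g$. Let $\Lambda=H^0(\cX,\omega_{\cX/O})$, and put $\tau_\s=\epsilon_\s/2-\rho_\s$.

\begin{prop}\label{prop:criterion}
A regular differential $h\frac{dx}{2y}$ lies in $\Lambda$ if and only if $v_\s(h)>\tau_\s-1$ for all $\s\in\Sigma$.
\end{prop}
\begin{proof}
Let $\mu=h\frac{dx}{2y}\neq0$. For a component $E$ of multiplicity $m_E$ put $\wt(E)=(\ord_E\mu+1)/m_E$. Then $\mu\in\Lambda$ exactly when all weights are positive.

A component $E$ that lies in no $\Gamma_\s$ is a line with $n\leq2$ neighbours $E_i$. The horizontal part of the divisor of $\mu$ is effective, and $m_EE^2=-\sum_im_{E_i}$. So adjunction gives
\[-2\geq(\ord_E\mu+1)E^2+\sum_i\ord_{E_i}\mu=\sum_im_{E_i}\big(\wt(E_i)-\wt(E)\big)-n.\]
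Hence, if $E$ has the least weight, so do its neighbours. As the fibre is connected, the least weight is attained on some $\Gamma_\s$. It now suffices to show that
\begin{equation}\label{eq:weight}
\wt(E)=v_\s(h)-\tau_\s+1\qquad\text{for }E\subseteq\Gamma_\s.
\end{equation}

Use the notation of \eqref{eq:monomial}, with $X=X_\s$. Treating $X$ and $\Pi$ as independent variables, put $t=\Pi^aX^d$ and $\varpi=\Pi^bX^{-c}$. The localisation $A$ of $O[X^{\pm1},\Pi]/(\varpi-\pi)$ at $(\Pi)$ is a discrete valuation ring of $\Knr(x)$. The local ring of $L_\s$ dominates $A$, so the two are equal. Over $A$, the scheme $\cX$ is given by $Y^2=\varphi$ with $Y=y/\Pi^{\lfloor b\epsilon_\s/2\rfloor}$. Since $ac+bd=1$, we have $\frac{dX}X\wedge\frac{d\Pi}\Pi=\frac{dt}t\wedge\frac{d\varpi}\varpi$. Therefore $\omega_{\cX/O}$ is generated at the generic point of $E$ by
\[\frac1{2Y}\Res\frac{dX\wedge d\Pi}{\varpi-\pi}=\pm\frac{X\Pi}{2Y\pi}\cdot\frac{dx}{x-w_\s}=\pm\frac{Xy}{\pi(x-w_\s)}\cdot\frac\Pi Y\cdot\frac{dx}{2y}.\]
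The orders of $\Pi$ and $Y$ along $E$ are $1$ and $0$ if $D_\s=2$, and $2$ and $1$ if $D_\s=1$. So $\Pi/Y$ has order $1$. As $X$ is a unit, $\ord_E\frac{dx}{2y}=m_\s(1+\rho_\s-\epsilon_\s/2)-1$, which gives \eqref{eq:weight}.
\end{proof}

Let $\s_i$ and $e_i$ be as in Theorem \ref{thm:diff}. Their definition says that, for all $\ft\in\Sigma$,
\begin{equation}\label{eq:greedy}
\sum_{j<i}\rho_{\s_j\wedge\ft}\geq\tau_\ft-e_i,\qquad\text{with equality for }\ft=\s_i.
\end{equation}

\begin{lem}\label{lem:leading}
If $h\frac{dx}{2y}\in\Lambda$ and $\deg h=i$, then the leading coefficient of $h$ has valuation at least $\lfloor e_i\rfloor$.
\end{lem}
\begin{proof}
The residue field of $\bar K$ is infinite. So we can choose in turn points $z_j\in\cD_{\s_j}$, for $j=0,\dots,i$, such that $v(z_j-z)\leq\rho_{\s_j}$ whenever $z$ is an earlier $z_l$ or one of the $w_\ft$ with $\ft\in\Sigma$. Then
\[v(z_j-z_l)=\rho_{\s_j\wedge\s_l}\qquad(j\neq l).\]
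Indeed, this holds by construction if $\s_j=\s_l$, and by \eqref{eq:dist} if the clusters are disjoint. If $\s_l\subsetneq\s_j$, it follows from $v(z_j-w_{\s_l})=\rho_{\s_j}<v(z_l-w_{\s_l})$.

Write $h=\sum_{j\leq i}a_jN_j$, where $N_j=\prod_{l<j}(x-z_l)$ and $a_j\in\bar K$. For $j\leq m\leq i$, \eqref{eq:greedy} gives $v(N_j(z_m))\geq\tau_{\s_m}-e_j$, with equality if $j=m$. Also $v(h(z_m))\geq v_{\s_m}(h)>\tau_{\s_m}-1$ by Proposition \ref{prop:criterion}. From
\[a_mN_m(z_m)=h(z_m)-\sum_{j<m}a_jN_j(z_m)\]
we get $v(a_m)>e_m-1$ by induction on $m$. The leading coefficient $a_i$ lies in $\Knr$, so its valuation is an integer, and $v(a_i)\geq\lfloor e_i\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
A regular model over $O_K$ remains regular over $O$. By flat base change, its lattice of integral differentials consists of the elements of $\Lambda$ defined over $K$, and $\Lambda$ is stable under $G$.

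Let $h_i=\pi^{\lfloor e_i\rfloor}\prod_{j<i}(x-w_{\s_j})$. For any choice of centres and any $\ft\in\Sigma$, \eqref{eq:dist} gives $v_\ft(x-w_{\s_j})\geq\rho_{\s_j\wedge\ft}$. So $v_\ft(h_i)\geq\lfloor e_i\rfloor+\tau_\ft-e_i>\tau_\ft-1$ by \eqref{eq:greedy}, and $h_i\frac{dx}{2y}\in\Lambda$ by Proposition \ref{prop:criterion}. The differential $\mu_i$ is a sum of conjugates of $\beta h_i\frac{dx}{2y}$, so it lies in $\Lambda$. It is defined over $K$, and its polynomial has degree $i$ and leading coefficient of valuation $\lfloor e_i\rfloor$.

Let $h\frac{dx}{2y}\in\Lambda$ be defined over $K$, with $\deg h=i$. By Lemma \ref{lem:leading}, subtracting a suitable $O_K$-multiple of $\mu_i$ lowers the degree. By induction the $\mu_i$ span the lattice, and they are independent because their degrees are distinct.
\end{proof}

\appendix
\section{Chains of projective lines}\label{app}

\begin{lem}\label{lem:chains}
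Let $\alpha a=\frac{n_0}{d_0}>\dots>\frac{n_{l+1}}{d_{l+1}}=\alpha b$ be a Farey sequence. Let $E_0,\dots,E_{l+1}$ be distinct components, of multiplicities $\alpha d_i$, of a regular model with strict normal crossings. Suppose that each $E_i$ with $1\leq i\leq l$ is a line meeting only $E_{i-1}$ and $E_{i+1}$, in one rational point each.
\begin{enumerate}[label=(\roman*)]
\item The chain $E_1,\dots,E_l$ can be blown down to $\PP^1(\alpha,a,b)$.
\item If $d_{l+1}=1$ and $E_{l+1}$ is a line meeting only $E_l$, in one rational point, then $E_1,\dots,E_{l+1}$ can be blown down to $\PP^1(\alpha,a)$. This chain is empty exactly when $\alpha a\in\Z$.
\item If an endpoint of the shortest sequence from $\alpha a$ to $\alpha b$ has denominator $2$, the term next to it is an integer exactly when $\alpha(a-b)\geq\frac12$.
\end{enumerate}
In (i) and (ii), strict normal crossings are preserved, and the remaining lines of the chain have self-intersection at most $-2$.
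\end{lem}
\begin{proof}
The vectors $z_i=(n_i,d_i)$ satisfy $z_{i-1}+z_{i+1}=a_iz_i$ with integers $a_i\geq1$. Intersecting $E_i$ with the fibre gives $E_i^2=-a_i$. If $a_i=1$, blow down $E_i$; deleting $z_i$ leaves a Farey sequence. Continue until all $a_i\geq2$. The $z_i$ are then the lattice points on the bounded part of the boundary of the convex hull of the non-zero lattice points in the cone spanned by $z_0$ and $z_{l+1}$ \cite[\S2.6]{Ful}. So the resulting sequence depends only on its endpoints, and it is the shortest one. This proves (i).

A fraction strictly between two consecutive terms has denominator at least $d_i+d_{i+1}\geq2$. So a Farey sequence contains every integer between its endpoints. This gives (iii), since a half-integer and an adjacent integer have determinant $\pm1$.

In (ii), it follows that the shortest sequence ends with the consecutive integers $\lfloor\alpha a\rfloor,\dots,\alpha b$. The lines after the term $\lfloor\alpha a\rfloor$ can be blown down one at a time, starting from the free end, and this leaves $\PP^1(\alpha,a)$. If $\alpha a\notin\Z$, its last line has $d=1$ and a neighbour with $d\geq2$.
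\end{proof}

\end{document}
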